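\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{\mathcal{R}}
\newcommand{\rin}{\mathcal{R}^{\infty}}
\newcommand{\ux}{\mathcal{X}}
\newcommand{\uk}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Approximate Rips Filtrations with\\ Greedily Shifted Integer Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Rips filtration of a point set is usually too large to be built in full.
A theorem of Choudhary, Kerber and Raghvendra states that for $n$ points in
$\R^d$ it can be approximated within a factor of $2$ in the $L_\infty$-norm,
and $2d^{0.25}$ in the Euclidean norm, by a cubical tower of size $n2^{O(d)}$
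and by a simplicial tower whose $k$-skeleton has size $n2^{O(d\log k+d)}$.

We give a short, self-contained proof, with the explicit bounds $n6^d$ and
$n(2k+4)^d$ and with no loss in running time. We take the grid cubes that
contain input points, and each time we double the grid, we choose the shift
that leaves the fewest such cubes. The approximation factor then comes from
two inclusions, and the size and the running time come from one telescoping sum.
\end{abstract}

\section{Introduction}

\paragraph{Context.}
Persistent homology summarizes a point cloud by the \emph{barcode} of a growing
family of complexes. The most common family is the \emph{Rips filtration}. Its
$k$-skeleton has $\Theta(n^{k+1})$ simplices for $n$ points, so one looks for
smaller families with a similar barcode.

Sheehy~\cite{sheehy} found a $(1+\eps)$-approximation whose $k$-skeleton has
size $n(1/\eps)^{O(dk)}$ in doubling dimension $d$. This result has been
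derived again with simplicial maps~\cite{dfw}, with nerves~\cite{cjs}, and
recently in a simple combinatorial framework~\cite{crs}. For arbitrary metric
spaces, linear size is impossible at any constant factor~\cite{mccabe}.

In $\R^d$, the exponent $dk$ can be lowered. Choudhary, Kerber and Raghvendra
reduced it to $d\log k+d$, first with an approximation factor of
$O(d)$~\cite{ckr-poly}, and then with a factor of $3\sqrt2$ in the
$L_\infty$-norm~\cite{ckr-esa}. The main theorem of their paper~\cite{ckr}
improves the factor to $2$ and adds a cubical version of size $n2^{O(d)}$.
The argument given there has three separate parts: acyclic carriers for the
interleaving, a charging scheme for the size, and an analysis of random shifts
for the running time. We know of no other proof.

\paragraph{Our contributions.}
We prove the theorem of~\cite{ckr} in the following form. For any $n$ points in
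$\R^d$ with spread $\Delta$, there are a cubical tower and a simplicial tower
with these properties.
\begin{itemize}
\item Suitably rescaled, each is a $2$-approximation of the $L_\infty$-Rips
filtration and a $2d^{0.25}$-approximation of the Euclidean one
(Theorems~\ref{thm:approx} and~\ref{thm:simplicial}).
\item The cubical tower has size at most $n6^d$ and is computed with
$O(n2^d\log\Delta+n6^d)$ operations (Theorems~\ref{thm:size} and~\ref{thm:algo}).
\item The $k$-skeleton of the simplicial tower has size $M\le n(2k+4)^d$ and is
computed in time $n2^{O(d)}\log\Delta+2^{O(d)}M$ and space $O(M)$
(Theorem~\ref{thm:simplicial}).
\end{itemize}

The main new step is Lemma~\ref{lem:greedy}. A grid can be doubled in $2^d$
ways, and we choose the one with the fewest occupied cubes. If many occupied
cubes touch each other, then this choice merges many of them, and there are
only $n-1$ merges in total. This bounds the nontrivial parts of all complexes
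together, so it replaces both the charging scheme and the probabilistic analysis.

The topology is equally short. The occupied cubes grow with the scale, and
their nerve lies between two Rips complexes. All that we need in order to
compare maps is the straight-line homotopy.

\paragraph{Relation to earlier schemes.}
Nested shifted grids, cubical maps and scale balancing are taken
from~\cite{ckr-esa,ckr}. Those papers show that random shifts collapse a face
quickly, and Lemma~\ref{lem:greedy} is a deterministic relative of that
observation. Comparing the best shift with the average one is the shifting
strategy of Hochbaum and Maass~\cite{hm}. Complexes on occupied cells appear
in~\cite{ks,ckr-poly}. Sandwiching a union of grid cubes and passing to its
nerve is the approach of~\cite{ckr-digital}.

Our towers have the guarantees stated in~\cite{ckr}, but they are not the
towers defined there. Some change is necessary: Section~\ref{sec:example} gives
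four points for which the complex of~\cite{ckr} does not have the claimed
interleaving.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:grids}
chooses the grids. Section~\ref{sec:scheme} builds the cubical tower and proves
the approximation bounds. Section~\ref{sec:complexity} treats its size and
computation, Section~\ref{sec:simplicial} triangulates it, and
Section~\ref{sec:discussion} closes with a discussion.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $P\subset\R^d$ is a set of $n\ge2$ points, and $H$ denotes homology
over a fixed field. We identify complexes with their underlying spaces. This is
harmless because simplicial and cellular homology are naturally isomorphic to
singular homology~\cite{hatcher}.

\paragraph{Rips complexes.}
As in~\cite{ckr}, the simplices of $\ri_\alpha$ are the non-empty subsets of
$P$ of Euclidean diameter at most $2\alpha$. The complex $\rin_\alpha$ is
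defined in the same way with the $L_\infty$-norm. Comparing the norms gives
\begin{equation}\label{eq:norms}
\ri_\alpha\subseteq\rin_\alpha\subseteq\ri_{\sqrt d\,\alpha}.
\end{equation}

\paragraph{Cubical complexes.}
A \emph{grid} is a set $G=z+\alpha\Z^d$ with $\alpha>0$. Its \emph{pixels} are
the closed cubes $v+[0,\alpha]^d$ with $v\in G$, and its \emph{faces} are the
non-empty faces of these cubes. A non-empty intersection of pixels is a face.
We call the vertices of a face its \emph{corners} and order them
coordinatewise, so that each face has a lowest and a highest corner.

A \emph{cubical complex} is a finite set of faces of one grid, closed under
taking subfaces. A continuous map between cubical complexes is \emph{cubical}
if it sends each face $I_1\times\dots\times I_d$ onto a face
$I_1'\times\dots\times I_d'$ by a product of non-decreasing affine maps
$I_j\to I_j'$. Compositions of cubical maps are cubical. The induced chain map
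is the one used in~\cite{ckr}: a face goes to its image if the dimension is
preserved, and to zero otherwise.

\paragraph{Towers and interleavings.}
A cubical or simplicial \emph{tower} is a sequence $X_0\to X_1\to\cdots$ of
complexes and maps of that kind. A cell of $X_s$ is \emph{included} at level
$s$ if $s=0$ or if it is not the image of a cell of $X_{s-1}$. The \emph{size}
of the tower is the total number of included cells.

Applying $H$ to a tower or a filtration gives a \emph{persistence module}. Two
modules $(V_\alpha)_{\alpha\ge0}$ and $(W_\alpha)_{\alpha\ge0}$ are
\emph{strongly $c$-interleaved} if there are linear maps
$V_\alpha\to W_{c\alpha}$ and $W_\alpha\to V_{c\alpha}$ that commute with the
structure maps and whose compositions are structure maps. We then call them
\emph{$c$-approximations} of each other; their barcodes agree up to the factor
$c$ in the sense of~\cite{ccggo}. If two filtrations satisfy
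$A_{\alpha/c}\subseteq B_\alpha\subseteq A_{c\alpha}$ for all $\alpha$, then
these inclusions induce a strong $c$-interleaving.

\paragraph{Straight-line homotopies.}
Let $f,f':Z\to Y\subseteq\R^N$ be continuous. If for every $z$ the points
$f(z)$ and $f'(z)$ lie in a common convex subset of $Y$, then $(1-t)f+tf'$ is a
homotopy, so $f$ and $f'$ agree on homology. Every homotopy below is of this form.

\section{Greedily shifted lattices}
\label{sec:grids}

In a grid of side length $\alpha$, the \emph{pixel of} a point $p\in P$ is the
unique pixel $v+[0,\alpha]^d$ with $p\in v+[0,\alpha)^d$. A pixel is
\emph{occupied} if it is the pixel of some point of $P$.

Fix $\lambda>0$ such that different points of $P$ have disjoint pixels in
$\lambda\Z^d$. Any $\lambda$ below half the smallest $L_\infty$-distance in $P$
will do. Put $\alpha_s:=\lambda2^s$.

\begin{definition}[greedy grids]
Let $G_0:=\lambda\Z^d$. The grid $G_s$ is the disjoint union of $2^d$
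translates of $\alpha_{s+1}\Z^d$, which we call the \emph{candidates}. Let
$G_{s+1}$ be a candidate with the fewest occupied pixels.
\end{definition}

Write $Q_s(p)$ for the pixel of $p$ in $G_s$. Since $G_{s+1}\subset G_s$, we have
\begin{equation}\label{eq:nested}
Q_s(p)\subseteq Q_{s+1}(p).
\end{equation}
A point of $G_s$ is \emph{shared} if it is a corner of at least two distinct
occupied pixels. An occupied pixel is \emph{heavy} if it has at least two
shared corners, and \emph{light} otherwise. Let $n_s$ and $m_s$ be the numbers
of occupied and of heavy pixels of $G_s$.

\begin{lemma}\label{lem:greedy}
For all $s\ge0$ we have $m_s\le2^d(n_s-n_{s+1})$. Consequently,
\[
\sum_{s\ge0}m_s\le2^d(n-1).
\]
\end{lemma}

\begin{proof}
Let $W$ be the set of corners of the occupied pixels of $G_s$. The pixels of
all candidates together are the cubes $w+[-\alpha_s,\alpha_s]^d$ with
$w\in G_s$, each occurring once. Such a cube consists of the $2^d$ pixels of
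$G_s$ around $w$, so it is occupied exactly when $w\in W$. The best candidate
is at least as good as the average, and hence $2^dn_{s+1}\le|W|$.

Now let each $w\in W$ divide one unit equally among the occupied pixels that
contain it. Every occupied pixel receives at most $2^d$. A heavy one receives
at most $2^d-1$, since two of its corners give it at most $1/2$ each. Thus
$|W|\le2^dn_s-m_s$, which proves the first claim. The second follows by
summing, because $n_0=n$ and $n_s\ge1$.
\end{proof}

\section{Approximation scheme with cubical complexes}
\label{sec:scheme}

\subsection{Approximation complex}

Let $Y_s:=\bigcup_{p\in P}Q_s(p)$ be the cubical complex formed by the occupied
pixels of $G_s$. By~\eqref{eq:nested}, these spaces form a filtration
$Y_0\subseteq Y_1\subseteq\cdots$. Lemma~\ref{lem:greedy} counts only heavy
pixels, so we shrink the light ones to points.

The \emph{anchor} of a light pixel is its shared corner if it has one, and its
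lowest corner otherwise. Our approximation complex is
\[
X_s:=\text{the union of the heavy pixels and the anchors of the light pixels of }G_s.
\]
Define $r_s:Y_s\to X_s$ to be the identity on each heavy pixel and to send each
light pixel to its anchor. If a light pixel meets another occupied pixel, then
all corners of the intersection are shared, so the intersection is just the
anchor. The rules therefore agree on overlaps, and $r_s$ is a cubical map that
fixes $X_s$.

To pass to the next level, we round down. Translate and scale so that
$G_s=\Z^d$ and $G_{s+1}=2\Z^d$. Let $g_s$ act on each coordinate by contracting
$[2i,2i+1]$ to the point $2i$ and stretching $[2i+1,2i+2]$ linearly onto
$[2i,2i+2]$, for all $i\in\Z$. This maps every pixel of $G_{s+1}$ into itself,
so by~\eqref{eq:nested} it gives a cubical map $Y_s\to Y_{s+1}$. The maps of
our tower are
\[
f_s:=r_{s+1}\circ g_s:X_s\to X_{s+1}.
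\]

\begin{lemma}\label{lem:prune}
The inclusions $X_s\subseteq Y_s$ induce an isomorphism between the modules
$(H(X_s))_{s\ge0}$ and $(H(Y_s))_{s\ge0}$.
\end{lemma}

\begin{proof}
The retraction $r_s$ maps each occupied pixel into itself, so it is a homotopy
inverse of the inclusion. For $x\in X_s\cap Q_s(p)$, both $x$ and $f_s(x)$ lie
in $Q_{s+1}(p)$. Hence $f_s$ is homotopic to the inclusion as a map
$X_s\to Y_{s+1}$, and the isomorphisms commute with the structure maps.
\end{proof}

\subsection{Interleaving with the Rips module}

Let $K_s$ be the \emph{nerve} of the family $(Q_s(p))_{p\in P}$. Its simplices
are the non-empty sets $\sigma\subseteq P$ with
$\bigcap_{p\in\sigma}Q_s(p)\ne\emptyset$. Points with the same pixel remain
different vertices, so $K_s\subseteq K_{s+1}$ by~\eqref{eq:nested}. We realize
all these complexes in the standard simplex of $\R^P$.

The next lemma is a case of the functorial nerve theorem~\cite{bkrr}. For
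pixels, the standard argument with order-reversing maps (see~\cite{bjorner})
takes only a few lines, so we include it.

\begin{lemma}\label{lem:nerve}
The modules $(H(K_s))_{s\ge0}$ and $(H(Y_s))_{s\ge0}$ are isomorphic.
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $K_s$ and a face $F$ of $Y_s$, put
\[
\phi_s(\sigma):=\bigcap_{p\in\sigma}Q_s(p),\qquad
\psi_s(F):=\{p\in P\mid F\subseteq Q_s(p)\}.
\]
The first is a face of $Y_s$ and the second is a simplex of $K_s$. Both
assignments reverse inclusions. They therefore define simplicial maps between
the barycentric subdivisions, and thus continuous maps $\phi_s:K_s\to Y_s$ and
$\psi_s:Y_s\to K_s$.

We have $F\subseteq\phi_s\psi_s(F)$. So the barycentric simplex of a flag
$F_0\subset\dots\subset F_j$ and its image under $\phi_s\psi_s$ both lie in the
face $\phi_s\psi_s(F_j)$, and $\phi_s\psi_s$ is homotopic to the identity. The
same argument applies to $\psi_s\phi_s$, since
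$\sigma\subseteq\psi_s\phi_s(\sigma)$. Hence $\phi_s$ is a homotopy equivalence.

Finally, let $\sigma_0\subset\dots\subset\sigma_j$ be a flag in $K_s$ and let
$p\in\sigma_0$. Both $\phi_s$ and $\phi_{s+1}$ map its barycentric simplex into
$Q_{s+1}(p)$. So they are homotopic as maps $K_s\to Y_{s+1}$, and the
isomorphisms commute with the structure maps.
\end{proof}

\begin{lemma}\label{lem:sandwich}
For all $s\ge0$ we have $\rin_{\alpha_s/2}\subseteq K_s\subseteq\rin_{\alpha_s}$.
\end{lemma}

\begin{proof}
Let $\sigma$ have $L_\infty$-diameter at most $\alpha_s$. In each coordinate,
its points fall into at most two consecutive half-open grid intervals, and the
closures of these intervals meet. So the pixels of $\sigma$ have a common
point. Conversely, a common point of these pixels is within $L_\infty$-distance
$\alpha_s$ of every point of $\sigma$, so $\sigma$ has diameter at most $2\alpha_s$.
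\end{proof}

For $\alpha\ge0$, let $s\ge0$ be the smallest integer with
$\alpha<\alpha_{s+1}$, and set $\ux_\alpha:=X_s$ and $\uk_\alpha:=K_s$. The
maps between the complexes $\ux_\alpha$ are identities or compositions of the
$f_s$. By Lemmas~\ref{lem:prune} and~\ref{lem:nerve}, the modules
$(H(\ux_\alpha))_{\alpha\ge0}$ and $(H(\uk_\alpha))_{\alpha\ge0}$ are
isomorphic. By Lemma~\ref{lem:sandwich},
\[
\rin_{\alpha/4}\subseteq\uk_\alpha\subseteq\rin_\alpha;
\]
for $\alpha<\alpha_0$, the second inclusion holds because $K_0$ has no edges.
We now balance the scales as in~\cite{ckr}. With $c:=2d^{0.25}$ and
using~\eqref{eq:norms}, we get
\[
\rin_{\alpha/2}\subseteq\uk_{2\alpha}\subseteq\rin_{2\alpha}
\qquad\text{and}\qquad
\ri_{\alpha/c}\subseteq\uk_{2\alpha/d^{0.25}}\subseteq\ri_{c\alpha}.
\]
This proves the approximation bounds.\footnote{In~\cite{ckr}, the Euclidean
rescaling is written as $2d^{0.25}\alpha$. The inclusions~\eqref{eq:norms} call
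for $2\alpha/d^{0.25}$. The approximation factor is the same.}

\begin{theorem}\label{thm:approx}
The module $(H(\ux_{2\alpha}))_{\alpha\ge0}$ is a $2$-approximation of
$(H(\rin_\alpha))_{\alpha\ge0}$, and the module
$(H(\ux_{2\alpha/d^{0.25}}))_{\alpha\ge0}$ is a $2d^{0.25}$-approximation of
$(H(\ri_\alpha))_{\alpha\ge0}$.
\end{theorem}

\section{Computational complexity}
\label{sec:complexity}

\subsection{Size of the tower}

\begin{theorem}\label{thm:size}
The cubical tower has size at most $n6^d$.
\end{theorem}

\begin{proof}
Let $N=3^d$ be the number of cells in a pixel. The complex $X_0$ consists of
$n$ vertices. Consider a connected component $C$ of $X_{s+1}$ with $j$ heavy
pixels. If $j=0$, then $C$ is a vertex. Otherwise $C$ is the union of these
pixels, and we can order them so that each after the first shares a corner with
an earlier one. In both cases, $C$ has at most $1+j(N-1)$ cells.

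At least one of these cells has a preimage. Indeed, $C$ contains
$r_{s+1}(Q_{s+1}(p))$ for some $p$, and so it contains $f_s(x)$ for any corner
$x$ of $r_s(Q_s(p))$. Thus at most $m_{s+1}(N-1)$ cells are included at level
$s+1$. By Lemma~\ref{lem:greedy}, the size is at most
\begin{equation}\label{eq:size}
n+2^d(n-1)(N-1)\le n2^dN,
\end{equation}
which equals $n6^d$.
\end{proof}

\subsection{Computing the tower}

We count a point location in a grid, a dictionary access, or a coordinatewise
computation on a tuple of length $O(d)$ as one operation, and such a tuple as
one unit of space. The analysis in~\cite{ckr} likewise leaves out the cost of
point locations and searches. With hashing, an operation takes $O(d)$ expected
time, and no other randomness is used.

\paragraph{Range of scales.}
Let $D$ be the $L_\infty$-diameter of $P$, which is the longest side of its
bounding box. The \emph{spread} $\Delta$ is the ratio of $D$ to the smallest
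$L_\infty$-distance in $P$. In running times, we read $\log\Delta$ as at least
$1$.\footnote{The Euclidean spread differs by a factor of at most $\sqrt d$.
Using it adds $O(n2^d\log d)$ operations, which the term $n6^d$ below absorbs.}

To find $\lambda$, start from $D$ and halve until different points have
disjoint pixels. This gives $\lambda=2^{-L}D$ with $L\le\log_2\Delta+2$. Since
$\alpha_L=D$, Lemma~\ref{lem:sandwich} shows that the occupied pixels of $G_L$
have a common corner. The candidate with a pixel centered at this corner has
only one occupied pixel. So $X_s$ is a single vertex for all $s>L$.

\paragraph{Algorithm description.}
For $s=0,\dots,L+1$, we perform three steps.
\begin{enumerate}
\item For each candidate in turn, group the occupied pixels of $G_s$ by the
pixel of the candidate that contains them. A candidate with the fewest groups
becomes $G_{s+1}$. A corner $w$ is shared exactly when the group centered at
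$w$ has at least two members, so this also finds the heavy pixels and the
anchors of $G_s$.
\item List the faces of $X_s$, each with an occupied pixel that contains it.
\item If $s>0$, evaluate $f_{s-1}$ on the faces of $X_{s-1}$, and report a
contraction for each vertex whose image has been seen before. Report all faces
of $X_s$ without a preimage as inclusions, in order of dimension.
\end{enumerate}

\begin{theorem}\label{thm:algo}
The algorithm computes the cubical tower with $O(n2^d\log\Delta+n6^d)$
operations, in space linear in the size of the tower.
\end{theorem}

\begin{proof}
Step~1 takes $O(n2^d)$ operations and $O(n)$ space. The same grouping tests
each value of $\lambda$. Steps~2 and~3 take $O(n+3^dm_{s-1}+3^dm_s)$
operations, where $m_{-1}:=0$. Summing over the levels with
Lemma~\ref{lem:greedy} gives the time bound. We store only two consecutive
levels, and no complex in a tower has more cells than the size of the tower.
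The output is also linear in the size, since each contraction removes a vertex
that was included earlier.
\end{proof}

\section{Approximation scheme with simplicial complexes}
\label{sec:simplicial}

The simplices of the \emph{Freudenthal triangulation}~\cite{freudenthal} of a
cubical complex are the chains $x_0<\dots<x_j$ of corners of a common face. On
each face, a cubical map is affine, preserves the order, and sends corners to
corners of the image face. It is therefore simplicial for these triangulations.
Triangulating every $X_s$ thus gives a simplicial tower with the same spaces
and the same maps $f_s$.

\begin{theorem}\label{thm:simplicial}
The simplicial tower satisfies both statements of Theorem~\ref{thm:approx}.
For $0\le k\le d$, its $k$-skeleton has size
\[
M\le n(2k+4)^d
\]
and can be computed with $O(n2^d\log\Delta+n6^d+(k+1)M)$ operations in $O(M)$
space. In particular, the expected time is $n2^{O(d)}\log\Delta+2^{O(d)}M$.
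\end{theorem}

\begin{proof}
The persistence module has not changed, which gives the first claim.

A simplex of dimension at most $k$ in $[0,1]^d$ can be written as a sequence
$x_0\le\dots\le x_k$ in $\{0,1\}^d$, with repetitions allowed. Each coordinate
is one of the $k+2$ non-decreasing binary sequences of length $k+1$. So the
$k$-skeleton of a pixel has $N\le(k+2)^d$ cells. The proof of
Theorem~\ref{thm:size} applies with this $N$, and~\eqref{eq:size} gives the
bound on $M$.

The interior of a simplex $x_0<\dots<x_j$ lies in the interior of the face with
lowest corner $x_0$ and highest corner $x_j$. The image of $f_s$ is a union of
faces, so the simplex is included exactly when this face is. We therefore run
the cubical algorithm and, for each included face, list the chains of at most
$k+1$ corners from its lowest to its highest corner. A depth-first search does
this with $O(k+1)$ operations per chain, since an unfinished chain can always
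be completed by the highest corner.

For the space bound, a face is determined by its lowest and highest corners,
which form a vertex or an edge. So $X_s$ has at most $M$ faces if $k\ge1$. If
$k=0$, we list only the vertices in Step~2.
\end{proof}

For $k\ge1$, the size bound is $n2^{O(d\log k+d)}$. It is also smaller than the
explicit bound $n6^{d-1}(2k+4)(k+3)!\,S(d,k+2)$ of~\cite{ckr}, where $S$ denotes
Stirling numbers of the second kind, whenever that expression is non-zero.
Indeed, for $m:=k+2\le d$ we have $S(d,m)\ge m^{d-m}$ and $m!\ge m^m3^{-d}$, so
the expression is at least $n(2m)^d\,m(m+1)/3$.

\section{Discussion}
\label{sec:discussion}

\subsection{The original complex}
\label{sec:example}

The construction of~\cite{ckr} rounds each point to the nearest grid point. It
calls a face \emph{active} if it is the bounding box of the rounded points in
it, and takes all active faces together with their subfaces. This can join
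clusters too early. Let
\[
u_1=(1,1,0,0),\quad u_2=(0,0,1,1),\quad v_1=(-1,0,-1,0),\quad v_2=(0,-1,0,-1),
\]
and let $P$ consist of these four vectors multiplied by $7/5$. At scale $1$,
with the grid $\Z^4$, the points round to $u_1,u_2,v_1,v_2$. The resulting
complex is $[0,1]^4\cup[-1,0]^4$, which is connected.

On the other hand, $\frac75\|u_i-v_j\|_\infty=\frac{14}5>2$ for all $i,j$, so
$\rin_1$ has two components. The map $H_0(\rin_{1/4})\to H_0(\rin_1)$ therefore
cannot factor through the homology of a connected complex, as the
$2$-interleaving stated in~\cite{ckr} would require. The cause is that the
origin lies in two minimal active faces, so the carrier into the Rips complex
is not monotone. The conference version~\cite{ckr-esa} uses only flags of
active faces, and this example does not affect it.

\subsection{Summary}

All the approximation, size and time bounds of the theorem in~\cite{ckr} hold
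for the union of occupied pixels, once the light pixels are shrunk to points.
Section~\ref{sec:scheme} works for any choice of candidates. The greedy choice
is needed only for the size and the running time, where it bounds the number of
heavy pixels over all scales. As a result, both towers and their size bounds
are deterministic.

\begin{thebibliography}{99}

\bibitem{bkrr}
U.~Bauer, M.~Kerber, F.~Roll and A.~Rolle.
A unified view on the functorial nerve theorem and its variations.
\emph{Expo. Math.} 41, 2023. arXiv:2203.03571.

\bibitem{bjorner}
A.~Bj\"orner.
Topological methods.
In \emph{Handbook of Combinatorics}, Elsevier, 1995.

\bibitem{cjs}
N.~Cavanna, M.~Jahanseir and D.~Sheehy.
A geometric perspective on sparse filtrations.
In \emph{Canadian Conference on Computational Geometry}, 2015.

\bibitem{ccggo}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~Guibas and S.~Oudot.
Proximity of persistence modules and their diagrams.
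In \emph{Symposium on Computational Geometry}, 2009.

\bibitem{ckr-esa}
A.~Choudhary, M.~Kerber and S.~Raghvendra.
Improved approximate Rips filtrations with shifted integer lattices.
In \emph{European Symposium on Algorithms}, LIPIcs 87, 28:1--28:13, 2017.

\bibitem{ckr-poly}
A.~Choudhary, M.~Kerber and S.~Raghvendra.
Polynomial-sized topological approximations using the permutahedron.
\emph{Discrete Comput. Geom.} 61:42--80, 2019.

\bibitem{ckr-digital}
A.~Choudhary, M.~Kerber and S.~Raghvendra.
Improved topological approximations by digitization.
In \emph{Symposium on Discrete Algorithms}, 2019. arXiv:1812.04966.

\bibitem{ckr}
A.~Choudhary, M.~Kerber and S.~Raghvendra.
Improved approximate Rips filtrations with shifted integer lattices and cubical
complexes.
\emph{J. Appl. Comput. Topol.} 5:425--458, 2021.
Our comments refer to the version arXiv:2105.05151.

\bibitem{crs}
O.~Chubet, S.~Raghvendra and D.~Sheehy.
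Combinatorial sparsification of Vietoris--Rips filtrations.
arXiv:2612.27430, 2026.

\bibitem{dfw}
T.~Dey, F.~Fan and Y.~Wang.
Computing topological persistence for simplicial maps.
In \emph{Symposium on Computational Geometry}, 2014.

\bibitem{freudenthal}
H.~Freudenthal.
Simplizialzerlegungen von beschr\"ankter Flachheit.
\emph{Ann. of Math.} 43:580--582, 1942.

\bibitem{hatcher}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{hm}
D.~Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{J. ACM} 32:130--136, 1985.

\bibitem{ks}
M.~Kerber and R.~Sharathkumar.
Approximate \v{C}ech complexes in low and high dimensions.
arXiv:1307.3272, 2013.

\bibitem{mccabe}
K.~McCabe.
Lower bounds for approximating the Vietoris--Rips filtration.
arXiv:2607.06524, 2026.

\bibitem{sheehy}
D.~Sheehy.
Linear-size approximations to the Vietoris--Rips filtration.
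\emph{Discrete Comput. Geom.} 49:778--796, 2013.

\end{thebibliography}

\end{document}
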